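\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title[Normalizations of divisorial domains]{Divisorial domains with and without Pr\"ufer normalization}
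\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We prove that a divisorial domain has Pr\"ufer normalization if and only if
every quasi-compact open subset of its spectrum is affine. Heinzer's question
therefore has a positive answer in dimension one. We construct counterexamples
in every larger dimension and every characteristic, including coherent ones in
dimension two.
\end{abstract}
\maketitle

\section{Heinzer's question and the answers known so far}

For a nonzero fractional ideal \(I\) of a domain \(D\), put
\(I^{-1}=(D:I)=\{z\in\Frac D\mid zI\subseteq D\}\). One calls \(D\)
\emph{divisorial} when \((I^{-1})^{-1}=I\) for all such \(I\), and
\emph{Pr\"ufer} when \(II^{-1}=D\) for the finitely generated ones. We write
\(\overline D\) for the normalization of \(D\). Heinzer's question
\cite{Heinzer} is whether divisoriality of \(D\) forces \(\overline D\) to be
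Pr\"ufer. Local rings in this paper need not be Noetherian.

The answer is yes if \(D\) is integrally closed or Noetherian, by
\cite[Theorem~5.1 and Corollary~4.3]{Heinzer} and the Krull--Akizuki theorem.
Gabelli, Houston and Picozza \cite[Section~3]{GHP} related the question to
polynomial rings. They observed that a divisorial domain has Pr\"ufer
normalization if it satisfies the UM\(t\) condition.

In November 2026 Tran \cite{Tran} showed that the answer is no in general.
His counterexample has dimension two and characteristic \(p>0\), and its
normalization is \(\mathbf F_p(t_1,t_2,\ldots)[[x,y]]\). The closest result in
dimension one concerns the coherent local domain with non-Pr\"ufer
normalization found by Tran, Vo and Nguyen \cite{TVN}. By a theorem of Kim
\cite{Kim}, that ring satisfies \((I^{-1})^{-1}=I\) for finitely generated
\(I\). Our first theorem determines exactly when Heinzer's question has a
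positive answer. It shows that no one-dimensional counterexample exists.

\begin{theorem}\label{thm:criterion}
The following conditions on a divisorial domain \(D\) are equivalent.
\begin{enumerate}
\item[(i)] The normalization \(\overline D\) is Pr\"ufer.
\item[(ii)] For each maximal ideal \(\m\), every finitely generated ideal of
\(D_\m\) has the same radical as a principal ideal.
\item[(iii)] Every quasi-compact open subscheme of \(\Spec D\) is affine.
\end{enumerate}
They hold if \(\dim D\le1\), and more generally if the primes contained in
each maximal ideal form a chain.
\end{theorem}

In higher dimension the normalization can have any normal singularity.

\begin{theorem}\label{thm:existence}
Let \(T\) be a complete normal Noetherian local domain of dimension at least
two, with residue field \(k\). There is a local divisorial domain \(R\) with
residue field \(k\) whose normalization is a Noetherian local ring with
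completion \(T\). It can be chosen so that
\begin{enumerate}
\item[(a)] \(\Frac(R)/R\) is an injective \(R\)-module;
\item[(b)] \(R\) is coherent if \(\dim T=2\);
\item[(c)] \(\overline R=T\) if \(T\) has characteristic zero, or has
characteristic \(p>0\) and \([k:k^p]=\infty\).
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:range}
Let \(k\) be a field, let \(\chi\) be zero or the characteristic of \(k\), and
let \(0\le d\le\infty\). There is a local divisorial domain of dimension \(d\)
and characteristic \(\chi\), with residue field \(k\) and non-Pr\"ufer
normalization, if and only if \(d\ge2\).
\end{corollary}

Part (c) contains the theorem of \cite{Tran}. It also covers
\(\mathbf C[[x_1,\ldots,x_d]]\) and \(\mathbf Z_p[[x_2,\ldots,x_d]]\). By the
observation of \cite{GHP} above, none of these counterexamples is a
UM\(t\)-domain. For the rings \(T\) excluded from (c), such as
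\(\mathbf F_p[[x,y]]\), we do not decide whether \(T\) itself is the
normalization of a divisorial domain.

The substance of Theorem~\ref{thm:criterion} is that (iii) implies (i), which
is false for the ring of \cite{TVN,Kim}. The proof starts from the AB5\(^*\)
property of divisorial domains, which appears in Bazzoni's characterization
\cite{Bazzoni}, and uses it to control the residue fields of valuations.
For Theorem~\ref{thm:existence} we follow Tran in taking the kernel of a
derivation onto an injective hull. Earlier constructions by derivations are
due to Ferrand and Raynaud \cite{FR} and Olberding \cite{Olberding}. To reach
every \(T\), we first pass to a subring by a simple recursion in the manner of
Heitmann \cite{Heitmann}.

\section{Independent sequences}

Call a sequence in a ring \emph{independent} if no term lies in the ideal
generated by the other terms. A local ring \((R,\m,k)\) is \emph{q.f.d.}\ if it
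has no infinite independent sequence. The name abbreviates ``quotient finite
dimensional''; compare \cite{Camillo}. A sequence generating an ideal \(I\) is
independent exactly when its image in \(I/\m I\) is linearly independent.
Hence \(R\) is q.f.d.\ if and only if every \(I/\m I\) has finite dimension.
In that case every subquotient of the module \(R\) that is killed by \(\m\)
has finite dimension. Independent sequences lift from quotients and, after
clearing denominators, from localizations. The property therefore passes to
nonzero quotients and to localizations at primes.

The first lemma is essentially known \cite{Bazzoni}.

\begin{lemma}\label{lem:qfd}
Let \(D\) be divisorial. If \(H\) and \(I_1\supseteq I_2\supseteq\cdots\) are
ideals with \(0\ne\bigcap_nI_n\subseteq H\), then
\begin{equation}\label{eq:ab5}
   \bigcap_n\,(H+I_n)=H .
\end{equation}
Moreover \(D_P\) is q.f.d.\ for every prime \(P\).
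\end{lemma}

\begin{proof}
Given \(x\in D\setminus H\), choose \(z\in H^{-1}\) with \(zx\notin D\). The
fractional ideal \(U=\bigcup_nI_n^{-1}\) has \(U^{-1}=\bigcap_nI_n\), so
\(U=(\bigcap_nI_n)^{-1}\) contains \(z\). Thus \(z(H+I_n)\subseteq D\) for some
\(n\), and \(x\notin H+I_n\).

For the last assertion we may assume that \(P=\m\) is maximal and nonzero.
Suppose that an ideal \(I\) of \(D\) contains elements \(x_1,x_2,\ldots\) that
are linearly independent in \(I/\m I=ID_\m/\m ID_\m\). Put
\[
   I_n=\m I+\sum_{j\ge n}Dx_j,\qquad H=\m I+\sum_{j\ge1}D(x_j-x_{j+1}).
\]
Then \(\bigcap_nI_n=\m I\ne0\), and \(x_1\) lies in every \(H+I_n\) but not in
\(H\). This contradicts \eqref{eq:ab5}.
\end{proof}

\begin{lemma}\label{lem:chain}
Let \(I_1\supseteq I_2\supseteq\cdots\) be ideals of a q.f.d.\ local ring, with
intersection \(I\).
\begin{enumerate}
\item[(a)] There are a finitely generated ideal \(\fa\subseteq I_1\) and an
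index \(n\) such that \(I_n\subseteq\fa+I_l\) for all \(l\).
\item[(b)] For every sequence \(a_1,a_2,\ldots\) in \(\sqrt I\), there are
\(j\) and \(n\) with \(a_1\cdots a_jI_n\subseteq I\).
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) fails, we can choose successively \(n_1<n_2<\cdots\) and
\(x_j\in I_{n_j}\) with \(x_j\notin(x_1,\ldots,x_{j-1})+I_{n_{j+1}}\). The
sequence \((x_j)\) is then independent.

For (b), pass to the quotient by \(I\), so that \(I=0\). Put
\(b_j=a_1\cdots a_j\), and suppose that \(b_jI_n\ne0\) for all \(j\) and \(n\).
Start with \(n_1=1\). Given \(n_j\), take an element of \(I_{n_j}\) not killed
by \(b_j\). Multiplying it by a suitable power of the nilpotent element
\(a_{j+1}\), we obtain \(x_j\in I_{n_j}\) with \(b_jx_j\ne0\) and
\(b_{j+1}x_j=0\). Choose \(n_{j+1}>n_j\) with \(b_jx_j\notin I_{n_{j+1}}\).
Now \(b_jx_i\) is zero for \(i<j\) and lies in \(I_{n_{j+1}}\) for \(i>j\).
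So \((x_j)\) is again independent.
\end{proof}

The next lemma is needed only for rings of infinite dimension. For a prime
\(Q\) of \(R\), write \(\kappa(Q)=\Frac(R/Q)\).

\begin{lemma}\label{lem:union}
Let \((R,\m)\) be q.f.d., and suppose that \(\m\) is the union of a chain
\(\mathcal C\) of nonmaximal primes. Then for some \(Q\in\mathcal C\) the
\(R\)-module \(\kappa(Q)\) is a subquotient of \(R\).
\end{lemma}

\begin{proof}
Call an ideal \emph{large} if no member of \(\mathcal C\) contains it. The
ideal \(\m\) is large, and so is the intersection of two large ideals. We
claim that there are a large ideal \(L_0\) and \(Q_0\in\mathcal C\) such that
\(L_0\subseteq L+Q_0\) for every large \(L\). If not, start with \(L_1=\m\) and
any \(Q_1\in\mathcal C\). Given \(L_j\) and \(Q_j\), choose a large ideal
\(L_{j+1}\subseteq L_j\) and an element \(x_j\in L_j\setminus(L_{j+1}+Q_j)\).
Then choose \(Q_{j+1}\in\mathcal C\) containing \(Q_j\) and \(x_j\). The
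sequence \((x_j)\) is independent, which proves the claim. Replacing \(R\) by
\(R/Q_0\) and discarding the primes of \(\mathcal C\) below \(Q_0\), we may
assume that \(L_0\) is the smallest large ideal.

Suppose that the lemma fails. We show that, for \(x\in R\), an ideal \(I\) and
\(Q\in\mathcal C\),
\begin{equation}\label{eq:step}
 x\notin IR_Q\quad\Longrightarrow\quad
 x\notin(I+yR)R_{Q'}\ \text{ for some }y\in R\setminus Q
 \text{ and }Q'\in\mathcal C .
\end{equation}
Otherwise the ideal \(\{r\in R\mid rx\in I+yR\}\) is large for every
\(y\notin Q\). Fix \(e\in L_0\setminus Q\). Then \(ex\in I+yR\) for every
\(y\notin Q\), so the image of \(R\) in \(R_Q/IR_Q\) contains all the elements
\(ex/y\). It therefore contains the nonzero cyclic \(R_Q\)-module generated by
\(x\). That module maps onto \(\kappa(Q)\), contrary to our supposition.

Now let \(x_1,\ldots,x_n\in Q\) be independent in \(R_Q\), where \(n\ge0\) and
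\(Q\in\mathcal C\). Apply \eqref{eq:step} to each \(x_j\) and the ideal
generated by the others, obtaining \(y_j\) and \(Q'_j\). Take
\(y_0\in\m\setminus Q\) and put \(x_{n+1}=y_0y_1\cdots y_n\). Choose
\(Q'\in\mathcal C\) containing \(x_{n+1}\), \(Q\) and all the \(Q'_j\). Then
\(x_1,\ldots,x_{n+1}\) are independent in \(R_{Q'}\). For the term \(x_j\) with
\(j\le n\) this is seen in \(R_{Q'_j}\), and for \(x_{n+1}\) it is seen in
\(R_Q\). Repeating the step gives an infinite independent sequence in \(R\),
a contradiction.
\end{proof}

\section{Valuations of rank one}

Let \(\fa\) be a nonzero finitely generated ideal of a domain \(R\). The
complement of its zero set in \(\Spec R\) has ring of sections
\(\Gamma=\bigcup_s(R:\fa^s)\). We use the standard fact that this open set is
affine if and only if \(\fa\Gamma=\Gamma\)
\cite[Exercise~II.2.17]{Hartshorne}.

\begin{proposition}\label{prop:rankone}
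Let \((R,\m,k)\) be a q.f.d.\ local domain, not a field, such that every
quasi-compact open subset of \(\Spec R\) is affine. Let \(v\) be a real-valued
valuation of \(K=\Frac R\) that is nonnegative on \(R\) and positive on \(\m\).
Then the residue field of \(v\) is algebraic over \(k\).
\end{proposition}

\begin{proof}
For real \(\gamma\) put \(U_\gamma=\{x\in K\mid v(x)\ge\gamma\}\) and
\(I_\gamma=R\cap U_\gamma\). Give \(K\) the topology of \(v\), and let
\(O=\bigcap_n(R+U_n)\) be the closure of \(R\). The \(R\)-module
\(O_\gamma=O\cap U_\gamma\) is the closure of \(I_\gamma\). Hence \(I_\gamma\)
and \(O_\gamma\) have the same image in the \(k\)-vector space
\(U_\gamma/\{x\mid v(x)>\gamma\}\). The dimension \(h(\gamma)\) of this image
is finite because \(R\) is q.f.d.

Suppose that \(u\in K\) has value zero and transcendental residue. Write
\(u=b/a\) with \(a,b\in\m\). For \(x\ne0\) we have
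\begin{equation}\label{eq:width}
   x,xu,\ldots,xu^l\in O\quad\Longrightarrow\quad h(v(x))>l .
\end{equation}

Lemma~\ref{lem:chain}(a) gives a finitely generated ideal \(\fa\subseteq\m\)
whose closure contains some \(I_{n_0}\). In particular \(\fa\ne0\). By
affineness, \(\fa\,(R:\fa^s)\) contains \(1\) for some \(s\ge1\), so there is
\(f\in(R:\fa^s)\) with \(v(f)<0\). The ideal
\[
   \fd=\{r\in R\mid rf\in O\}
\]
is closed in \(R\), that is, \(\fd=\bigcap_n(\fd+I_n)\). It contains \(\fa^s\),
and hence \(I_{n_0}^s\). Every element of \(\m\) has a power in \(I_{n_0}\), so
\(\m\subseteq\sqrt{\fd}\).

\smallskip
\emph{Case 1: \(\inf v(\m)>0\).} Each \(I_n\) contains a power of \(\m\), and
each \(R/\m^l\) has finite length. Write \(\m=\fb+\m^2\) with \(\fb\) finitely
generated, and take \(N\) with \(\fb^N\subseteq\fd\). For every \(l\) we have
\(\m=\fb+\m^l\), and so \(\m^N\subseteq\fd+\m^l\). Since \(\fd\) is closed,
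\(\m^N\subseteq\fd\). The chain \((\fd+I_n)\) therefore stabilizes, which gives
\(fI_n\subseteq O\) for some \(n\). Multiplication by \(f\) shows that
\(h(\gamma)\le h(\gamma+v(f))\) for \(\gamma\ge n\). For \(\gamma<n\), the
number \(h(\gamma)\) is at most the length of \(R/I_n\). As \(v(f)<0\), the
function \(h\) is bounded. This contradicts \eqref{eq:width} with \(x=a^l\) and
\(l\) large.

\smallskip
\emph{Case 2: \(\inf v(\m)=0\).} Choose \(a_1,a_2,\ldots\in\m\) with
\[
   \sum_iv(a_i)<\min\{1,-v(f)\}.
\]
Lemma~\ref{lem:chain}(b), applied to the chain \((\fd+I_n)\), gives
\(a_1\cdots a_jI_n\subseteq\fd\) for some \(j\) and \(n\). Fix this \(n\) and
put \(w=a_1\cdots a_jf\). Then \(v(w)<0\), and \(wO_n\subseteq O\) by
continuity. It follows that
\begin{equation}\label{eq:stable}
   rw^qO_n\subseteq O_n\qquad
   \text{whenever }r\in R,\ q\ge0\text{ and }v(rw^q)\ge0 .
\end{equation}
This is clear for \(q=0\). For \(q>0\) we have \(v(rw^{q-1})\ge0\), so
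induction gives \(rw^qO_n\subseteq wO_n\subseteq O\). The inclusion
\(rw^qO_n\subseteq U_n\) holds because \(v(rw^q)\ge0\).

The positive integer multiples of \(v(a)/|v(w)|\) have arbitrarily small
fractional parts, possibly zero. So there are integers \(p_i\ge1\) and
\(q_i\ge0\) with \(0\le v(a^{p_i}w^{q_i})<2^{-i}\). Put
\(y_l=\prod_{i=1}^la^{p_i}w^{q_i}\), so that \(0\le v(y_l)<1\). Fix a nonzero
\(c\in I_n\), let \(\mu=v(c)+2\), and define ideals
\[
   H_l=R\cap(y_lO_n+U_\mu).
\]
They form a descending chain by \eqref{eq:stable}. They all contain \(I_\mu\),
whose radical is \(\m\). Lemma~\ref{lem:chain}(b) gives a product
\(e=a_1\cdots a_{j'}\) and an index \(m\) such that \(eH_m\subseteq H_l\) for
all \(l\).

Since \(y_mc\in O\), there is \(x\in R\) with \(x-y_mc\in U_\mu\). Then
\(x\in H_m\) and \(v(x)=v(y_mc)<\mu-1\). Thus \(\sigma=v(ex)\) is less than
\(\mu\). For each \(l\), the relation \(ex\in H_l\) yields \(o_l\in O_n\) with
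\(v(y_lo_l)=\sigma\). Write \(y_l=a^pw^q\), where \(p\ge l\). For
\(0\le i\le l\) the element \(y_lu^i=a^{p-i}b^iw^q\) has nonnegative value, so
\(y_lo_lu^i\in O\) by \eqref{eq:stable}. Now \eqref{eq:width} gives
\(h(\sigma)>l\). As \(\sigma\) does not depend on \(l\), this contradicts the
finiteness of \(h(\sigma)\).
\end{proof}

\section{The criterion for a Pr\"ufer normalization}

Let \(D\) be a divisorial domain with fraction field \(K\). By a theorem of
Gilmer and Hoffmann \cite{GH}, valid for all domains, \(\overline D\) is
Pr\"ufer if and only if each element of \(K\) is a root of a polynomial over
\(D\) whose coefficients generate the unit ideal.

Assume (i), and let \(a,b\) be nonzero elements of \(D_\m\). There is a binary
form \(f\) over \(D_\m\), nonzero modulo \(\m\), with \(f(a,b)=0\). Choose a
form \(g\) of positive degree whose reduction is nonzero and coprime to that
of \(f\). For large \(N\), every form of degree \(N\) lies in \((f,g)\) modulo
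\(\m\), and hence lies in \((f,g)\) by Nakayama's lemma. Therefore
\((a,b)^N\subseteq g(a,b)D_\m\subseteq(a,b)\). Induction on the number of
generators gives (ii).

Assume (ii), and let \(\fa\ne0\) be finitely generated. The formation of
\(\Gamma=\bigcup_s(D:\fa^s)\) commutes with localization. If \(\fa D_\m\) and
\(tD_\m\) have the same radical, then \(\Gamma_\m=D_\m[1/t]\), and so
\(\fa\Gamma_\m=\Gamma_\m\). Thus \(\fa\Gamma=\Gamma\), which gives (iii).

Finally assume (iii), and suppose that (i) fails. For some \(u\in K\), the
coefficients of all the polynomials over \(D\) vanishing at \(u\) generate a
proper ideal \(\fc\). (If they generated \(D\), a sum of finitely many of these
polynomials, multiplied by suitable powers of the variable, would have
coefficients generating \(D\).) The ideal \(\fc\) is nonzero. Let
\((R,\m,k)\) be the localization of \(D\) at a minimal prime of \(\fc\). Then
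\(R[u]/\m R[u]\) is a polynomial ring over \(k\) in the image of \(u\). Choose
a valuation ring \(V\) of \(K\) dominating \(R[u]_{\m R[u]}\). It dominates
\(R\), and the residue of \(u\) in \(V\) is transcendental over \(k\).

Consider a prime \(\fq\) of \(V\) whose contraction \(Q=\fq\cap R\) differs
from \(\m\). The zero ideal is one such prime. Since \(Q\) does not contain
\(\fc\), the image of \(u\) in \(V/\fq\) is algebraic over \(\kappa(Q)\).
An algebraic extension of valued fields has an algebraic residue extension.
Hence the valuation ring
\[
   V'=(V/\fq)\cap\kappa(Q),
\]
which dominates \(R/Q\), contains an element \(u'\) whose residue is
transcendental over \(k\). In particular \(\kappa(Q)\) has a subquotient that
is an infinite-dimensional \(k\)-vector space. As \(R\) is q.f.d.\ by
Lemma~\ref{lem:qfd}, the module \(\kappa(Q)\) is not a subquotient of \(R\).

By Lemma~\ref{lem:union}, the union of all these contractions \(Q\) is not
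\(\m\). So there is a largest such \(\fq\), and we now fix it. Every nonzero
prime of \(V/\fq\) contains \(\m/Q\ne0\). The intersection of these primes
therefore has height one, and the localization there defines a real-valued
valuation. Its restriction \(v\) to \(\kappa(Q)\) is nonnegative on \(V'\) and
positive on \(\m/Q\). If \(g\) is a polynomial over \(R\) with a unit
coefficient, then \(g(u')\) is a unit of \(V'\), so \(v(g(u'))=0\). Thus the
residue of \(u'\) for \(v\) is still transcendental over \(k\).

The ring \(R/Q\) is q.f.d. Each quasi-compact open subset of its spectrum is
the inverse image of one in \(\Spec D\) under an affine morphism, so it is
affine. We have contradicted Proposition~\ref{prop:rankone}, and (i) follows.

If the primes of \(D_\m\) form a chain, so do its radical ideals. A finitely
generated ideal then has the radical of one of its generators, so (ii) holds.
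The proof of Theorem~\ref{thm:criterion} is complete.

\section{A normalization with prescribed completion}

Let \(T\) and \(k\) be as in Theorem~\ref{thm:existence}. Modules of
differentials are taken over \(\mathbf Z\).

\begin{lemma}\label{lem:subring}
There is a normal Noetherian local subring \(S\subseteq T\) with completion
\(T\) such that \(S/cS=T/cT\) for every nonzero \(c\in S\), and
\(\Omega_S\) has rank at least \(\max\{|k|,\aleph_0\}\). Under the hypothesis
of Theorem~\ref{thm:existence}(c), one may take \(S=T\).
\end{lemma}

\begin{proof}
The ring \(T\) is uncountable: for a nonzero nonunit \(x\), the sums
\(\sum_i\varepsilon_ix^i\) with \(\varepsilon_i\in\{0,1\}\) are distinct. Index
the pairs \((t,c)\in T\times(T\setminus\{0\})\) by the least ordinal of
cardinality \(|T|\). Recursively choose \(\xi_{t,c}\in t+cT\) transcendental
over the field generated by the earlier choices. This is possible because the
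coset has \(|T|\) elements, while fewer than \(|T|\) elements are algebraic
over that field.

Let \(K\) be the field generated by the \(\xi_{t,c}\), and put \(S=K\cap T\).
This is a normal local domain with fraction field \(K\), dominated by \(T\),
and it is not a field. For \(0\ne c\in S\) we have \(S+cT=T\) and
\(S\cap cT=cS\), so \(S/cS=T/cT\). Every nonzero ideal of \(S\) is therefore
finitely generated. Letting \(c\) run over the powers of a nonzero nonunit
shows that \(S\) has completion \(T\). The \(\mathrm d\xi_{t,c}\) form a basis
of \(\Omega_K\), so \(\Omega_S\) has rank \(|T|\).

For the last assertion put \(L=\Frac T\). In characteristic zero,
\(\dim\Omega_L\) is the transcendence degree of \(L\), which is \(|T|\).
Suppose that \(T\) has characteristic \(p\) and \([k:k^p]=\infty\). By Cohen's
structure theorem, \(L\) is finite over the fraction field \(L_0\) of a power
series ring \(k[[x_1,\ldots,x_d]]\). Choose distinct elements
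\(t_1,t_2,\ldots\) of a \(p\)-basis of \(k\), and let the derivations
\(\partial_j=\partial/\partial t_j\) act on the coefficients of power series.
For \(\lambda\in k^\times\) put
\[
   f_\lambda=\sum_{j\ge1}\lambda^{pj}t_jx_1^j,\qquad\text{so that}\qquad
   \partial_jf_\lambda=(\lambda^px_1)^j .
\]
By the Vandermonde determinant, the \(\mathrm df_\lambda\) are linearly
independent in \(\Omega_{L_0}\). A \(p\)-basis of \(L_0\) thus has at least
\(|k|\) elements, and \(k\) is infinite. Since \([L^p:L_0^p]=[L:L_0]\) is
finite, we get \([L:L^p]=[L_0:L_0^p]\ge|k|\). Hence a \(p\)-basis of \(L\) has
at least \(|k|\) elements, that is, \(\dim\Omega_L\ge|k|\).
\end{proof}

Fix such a ring \((S,\n,k)\), with \(S=T\) in case (c), and let \(K=\Frac S\).
Let \(E\) be the injective hull of \(k\) over \(S\). It is the union of its
submodules \((0:_E\n^j)\), which have finite length \cite{Matlis}, so
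\(|E|\le\max\{|k|,\aleph_0\}\). We can therefore choose elements \(s_e\in S\),
for \(e\in E\), with linearly independent differentials. As \(E\) is injective,
some linear map \(\Omega_S\to E\) takes each \(\mathrm ds_e\) to \(e\). The
corresponding derivation \(\delta:S\to E\) is onto. Put \(R=\ker\delta\) and
\(\m=R\cap\n\).

Apart from the proof of integrality, the next proposition follows the
argument of \cite[Sections~2 and~3]{Tran}. We give it in the present
generality.

\begin{proposition}\label{prop:kernel}
The ring \(R\) is local with maximal ideal \(\m\), residue field \(k\) and
normalization \(S\). Let \(0\ne c\in\m\), and put \(B=R/cR\) and \(A=S/cS\).
Then \(R[1/c]=S[1/c]\), and \(B\to A\) is onto, with kernel \(J\) isomorphic to
the injective hull of \(k\) over \(A\). The module \(B\) is the injective hull
of \(k\) over \(B\).
\end{proposition}

\begin{proof}
If \(\delta\) kills a unit of \(S\), it kills the inverse, so \((R,\m)\) is
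local. For \(x\in\n\) we have \(\delta(x^N)=Nx^{N-1}\delta(x)=0\) when \(N\) is
large. In particular \(\m\ne0\). Consider the exact sequence of \(R\)-modules
\(0\to R\to S\to E\to0\). Multiplication by \(c\) is injective on \(S\), and it
is surjective and locally nilpotent on \(E\). Hence \(R[1/c]=S[1/c]\), and the
snake lemma gives an exact sequence
\[
   0\longrightarrow(0:_Ec)\longrightarrow B\longrightarrow A\longrightarrow0 .
\]
Thus \(R/\m=k\), and \(J=(cS\cap R)/cR\) is isomorphic to \((0:_Ec)\), the
injective hull of \(k\) over \(A\). This module is killed by \(cS\cap R\), so
\(J^2=0\).

Given \(s\in S\), choose \(N\ge1\) with \(c^N\delta(s)=0\). By the surjectivity
just proved, applied to \(c^N\), there is \(r\in R\) with \(s-r\in c^NS\). Then
\(\delta((s-r)^2)=2(s-r)\delta(s)=0\). So \(S\) is integral over \(R\), and
\(\overline R=S\).

Let \(M\) be the injective hull of \(k\) over \(B\). Its submodule
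\(M'=(0:_MJ)\) is the injective hull of \(k\) over \(A\). Choose an isomorphism
\(\theta:J\to M'\) and a \(B\)-linear extension \(B\to M\). Injectivity of
\(M\) and the equality \(J^2=0\) identify \(M/M'\) with
\(\Hom_B(J,M)=\Hom_A(J,M')\). The induced map \(A=B/J\to M/M'\) then becomes
\(a\mapsto a\theta\). It is bijective, because \(A\) is complete and so
\(\End_A(J)=A\) \cite{Matlis}. Therefore \(B\to M\) is an isomorphism.
\end{proof}

We check Baer's criterion for \(K/R\). Let \(\varphi:I\to K/R\) be a linear map
on a proper ideal containing an element \(c\ne0\). After subtracting
multiplication by an element of \(K\), we may assume \(\varphi(c)=0\). Then
\(\varphi\) induces a map from \(I/cR\) to \(c^{-1}R/R\simeq R/cR\). It extends
to \(R/cR\) by Proposition~\ref{prop:kernel}. Hence \(K/R\) is injective. Since
every fractional ideal lies in a principal one, it follows that
\begin{equation}\label{eq:mult}
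 \text{every linear map from a fractional ideal to \(K/R\) is multiplication
 by some \(z\in K\).}
\end{equation}

Let \(I\) be a nonzero fractional ideal and \(x\in K\setminus I\). The cyclic
module \((I+Rx)/I\) maps onto \(k\), which embeds in \(c^{-1}R/R\subseteq K/R\).
By \eqref{eq:mult} there is \(z\in K\) with \(zI\subseteq R\) and
\(zx\notin R\). So \(R\) is divisorial. This establishes
Theorem~\ref{thm:existence} except for (b).

\section{Coherence in dimension two}

The following proposition supplies (b). Its proof also applies to the ring of
\cite{Tran}. Related finiteness properties of trivial extensions by an
injective hull were studied by Roos \cite{Roos}.

\begin{proposition}\label{prop:coherent}
If \(\dim S=2\), then \(R\) is coherent.
\end{proposition}

\begin{proof}
The normal ring \(S\) has a regular sequence \(c,c'\) in \(\n\). After taking
powers, we may assume that \(c,c'\in\m\). The module \(J\) of
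Proposition~\ref{prop:kernel} is injective over \(S/cS\), so \(J=c'J\). Hence
\(R/(c,c')R=S/(c,c')S\) is Artinian, and \(\m\) is finitely generated.

Let \(I\) be a nonzero finitely generated fractional ideal. As \(S\) is
Noetherian, there is a finitely generated \(R\)-module \(H\subseteq I^{-1}\)
with \(HS=I^{-1}S\). For \(0\ne t\in\m\) the ring \(R[1/t]=S[1/t]\) is
Dedekind, and \(H[1/t]=I^{-1}[1/t]\) is the inverse of \(I[1/t]\). Thus the
ideal \(IH\) contains a power of each such \(t\), and so it contains some
\(\m^n\). Consequently
\[
   \m^nI^{-1}\subseteq H\subseteq I^{-1}.
\]
The module \(I^{-1}/\m^nI^{-1}\) has finite length by Lemma~\ref{lem:qfd}, so
\(I^{-1}\) is finitely generated.

For nonzero finitely generated ideals \(I_1,I_2\), divisoriality gives
\(I_1\cap I_2=(I_1^{-1}+I_2^{-1})^{-1}\). This intersection is therefore
finitely generated. A domain with that property is coherent
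\cite[Theorem~2.2]{Chase}.
\end{proof}

\section{The range of dimensions}

Let \(k\) and \(\chi\) be as in Corollary~\ref{cor:range}. There is a complete
discrete valuation ring \(W_0\) of characteristic \(\chi\) with residue field
\(k\). For \(2\le d<\infty\), apply Theorem~\ref{thm:existence} to
\(W_0[[x_2,\ldots,x_d]]\). The resulting domain has dimension \(d\). Its
normalization is Noetherian of dimension \(d\), and so is not Pr\"ufer.
Theorem~\ref{thm:criterion} excludes \(d\le1\). The next proposition completes
the proof of the corollary.

\begin{proposition}\label{prop:infinite}
There is an infinite-dimensional local divisorial domain of characteristic
\(\chi\) with residue field \(k\) and non-Pr\"ufer normalization.
\end{proposition}

\begin{proof}
Compose \(W_0\) with an equicharacteristic valuation of infinite rank whose
residue field is \(\Frac W_0\), and take a maximal immediate extension. We
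obtain a maximal valuation domain \(W\) of infinite dimension and
characteristic \(\chi\), with residue field \(k\) and maximal ideal \(\pi W\).
Put \(F=\Frac W\). Let \((R,\m,F)\) be the domain constructed above from
\(T=F[[x_1,x_2]]\), with normalization \(S\) and fraction field \(K\).

Put \(R'=(R:\m)\). Then \(R'/R\) is the socle of \(c^{-1}R/R\) for any nonzero
\(c\in\m\), so it has dimension one over \(F\). Since \(\m S\) has height two,
\(\m\) is not principal, and hence \(\m R'=\m\). Thus \(R'\) is a ring, finite
over \(R\). It lies in \(S\), so it is local with residue field \(F\).
Therefore \(R'/\m=F\oplus F\eta\) with \(\eta^2=0\).

Let \(D\subseteq R'\) be the inverse image of \(W\oplus W\eta\). It is a local
domain that maps onto \(W\), so it has residue field \(k\) and infinite
dimension. The ring \(R'\) is a localization of \(D\). Hence \(S\) is a
localization of \(\overline D\), and \(\overline D\) is not Pr\"ufer. The
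coefficient of \(\eta\) defines a map \(\tau:R'\to F\) that identifies \(R'/R\)
with \(F\), and
\[
   D=\{r\in R'\mid\tau(rD)\subseteq W\}.
\]

Let \(I\) be a nonzero fractional ideal of \(D\), and let \(x\in K\setminus I\).
We need an element of \(K\) that multiplies \(I\), but not \(x\), into \(D\).
Put \(I'=IR'\), a fractional ideal of \(R\). If \(x\notin I'\), divisoriality
of \(R\) gives \(z\) with \(zI'\subseteq R\) and \(zx\notin R\). Then
\(zI'\subseteq(R:R')=\m\). Every \(R'\)-submodule of \(D\) lies in \(\m\), so
\(rzx\notin D\) for some \(r\in R'\). The element \(rz\) has the required
property.

Suppose that \(x\in I'\). The \(F\)-vector space \(X=I'/\m I'\) has finite
dimension by Lemma~\ref{lem:qfd}, and \(\m I'=\m I\subseteq I\). Over a maximal
valuation domain, every torsion-free module of finite rank is a direct sum of
modules of rank one \cite[Theorem~12]{Kaplansky}. In a suitable basis of \(X\)
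we therefore have \(I/\m I=\bigoplus_iN_i\) with \(W\)-submodules
\(N_i\subseteq F\). For some \(i\), the \(i\)-th coordinate \(\xi\) of \(x\)
lies outside \(N_i\), and then \(N_i\subseteq\pi\xi W\). Dividing this
coordinate by \(\pi\xi\) gives an \(R\)-linear map \(\ell:I'\to F\) with
\(\ell(I)\subseteq W\) and \(\ell(x)\notin W\). By \eqref{eq:mult} there is
\(z\in K\) such that \(zI'\subseteq R'\) and \(\tau(zy)=\ell(y)\) for all
\(y\in I'\). The description of \(D\) now gives \(zI\subseteq D\) and
\(zx\notin D\).
\end{proof}

\section{A Nagata ring that is not divisorial}

The Nagata ring of a local ring \((R,\m)\) is \(R(Z)=R[Z]_{\m[Z]}\). Gabelli,
Houston and Picozza \cite[Questions~3.9 and~3.1]{GHP} asked whether \(R(Z)\) is
divisorial whenever \(R\) is, and whether \(w\)-divisoriality passes to
polynomial rings. A local divisorial domain \(R\) is \(w\)-divisorial, and by
\cite[Proposition~3.2]{GHP} its polynomial ring is \(w\)-divisorial if and only
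if \(R(Z)\) is divisorial. A three-dimensional case of
Theorem~\ref{thm:existence} therefore answers both questions negatively.

\begin{corollary}\label{cor:nagata}
Let \(R\) be the divisorial domain constructed above with normalization
\(T=\mathbf Q[[x,y,t]]\). Then \(R(Z)\) is not divisorial.
\end{corollary}

\begin{proof}
Put \(\fp=(x,y)T\). A high power of \(x\) lies in \(R\cap\fp^2\), so
Proposition~\ref{prop:kernel} shows that \(R\to T/\fp^2\) is onto, with nonzero
kernel. Hence \(R(Z)\) maps onto the discrete valuation ring
\(A=\mathbf Q[[t]](Z)\), and it has nonzero ideals \(I'\subseteq I\) with
\(I/I'\simeq A^2\). The element \(\alpha=\sqrt{1+tZ}\) of the completion
\(\widehat A\) does not lie in \(\Frac A\). The submodules
\[
   N_n=\{(a,b)\in A^2\mid b-\alpha a\in t^n\widehat A\}
\]
thus have zero intersection, while \(N_n+(0\oplus A)=A^2\) for all \(n\).
The inverse images in \(I\) of the \(N_n\) and of \(0\oplus A\) violate
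\eqref{eq:ab5}.
\end{proof}

\begingroup
\raggedright
\begin{thebibliography}{99}

\bibitem{Bazzoni}
S.~Bazzoni, \emph{Divisorial domains}, Forum Math. \textbf{12} (2000),
397--419.

\bibitem{Camillo}
V.~P. Camillo, \emph{Modules whose quotients have finite Goldie dimension},
Pacific J. Math. \textbf{69} (1977), 337--338.

\bibitem{Chase}
S.~U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc.
\textbf{97} (1960), 457--473.

\bibitem{FR}
D.~Ferrand and M.~Raynaud, \emph{Fibres formelles d'un anneau local
noeth\'erien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 295--311.

\bibitem{GHP}
S.~Gabelli, E.~Houston, and G.~Picozza, \emph{\(w\)-Divisoriality in polynomial
rings}, Comm. Algebra \textbf{37} (2009), 1117--1127, arXiv:0807.3299.

\bibitem{GH}
R.~Gilmer and J.~F. Hoffmann, \emph{A characterization of Pr\"ufer domains in
terms of polynomials}, Pacific J. Math. \textbf{60} (1975), 81--85.

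\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics,
vol.~52, Springer, 1977.

\bibitem{Heinzer}
W.~Heinzer, \emph{Integral domains in which each non-zero ideal is divisorial},
Mathematika \textbf{15} (1968), 164--170.

\bibitem{Heitmann}
R.~C. Heitmann, \emph{Characterization of completions of unique factorization
domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

\bibitem{Kaplansky}
I.~Kaplansky, \emph{Modules over Dedekind rings and valuation rings}, Trans.
Amer. Math. Soc. \textbf{72} (1952), 327--340.

\bibitem{Kim}
H.~Kim, \emph{Gorenstein Pr\"ufer domains with non-Pr\"ufer integral closure},
2026, arXiv:2610.15444.

\bibitem{Matlis}
E.~Matlis, \emph{Injective modules over Noetherian rings}, Pacific J. Math.
\textbf{8} (1958), 511--528.

\bibitem{Olberding}
B.~Olberding, \emph{A counterpart to Nagata idealization}, J. Algebra
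\textbf{365} (2012), 199--221, arXiv:1204.3962.

\bibitem{Roos}
J.-E. Roos, \emph{Finiteness conditions in commutative algebra and solution of
a problem of Vasconcelos}, Commutative algebra: Durham 1981, London Math. Soc.
Lecture Note Ser., vol.~72, Cambridge Univ. Press, 1982, pp.~179--203.

\bibitem{Tran}
V.-H. Tran, \emph{A divisorial domain with non-Pr\"ufer normalization}, 2026,
arXiv:2611.11357.

\bibitem{TVN}
V.-H. Tran, T.~N. Vo, and T.~M. Nguyen, \emph{A one-dimensional coherent domain
with non-Pr\"ufer integral closure}, 2026, arXiv:2609.21013.

\end{thebibliography}
\endgroup
\end{document}
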